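\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Widths of excited shape resonances]
{A real-variable proof of the lower bound for the widths of highly
excited shape resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

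\begin{abstract}
We give a short proof of the optimal lower bound of Dalla Venezia and
Martinez for the widths of semiclassical shape resonances above the
bottom of the well. Analytic microlocal analysis is replaced by one
weighted inequality, obtained by integration by parts. The potential has
to be analytic near infinity only, and there may be infinitely many
minimal geodesics between the well and the sea. We assume that they start
from non-critical points of the potential.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Resonances; tunneling; Agmon distance; Carleman
estimates.

\noindent{\it Subject classifications:} 35P15; 35B60; 81Q20.

\section{Introduction}

Shape resonances of $P=-h^2\Delta+V$ are created by a well $U$ that a
barrier separates from an unbounded classically allowed region $\M$, the
sea. Their widths are the inverse life-times of the associated metastable
states, and are exponentially small \cite{CDKS,HeSj2,HiSi}. More
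precisely, the resonances $\rho=\rho(h)$ considered here satisfy
\be\label{upper}
\limsup_{h\to0_+}\,h\ln|\Im\rho|\le-2S_0,
\ee
where $S_0$ is the Agmon distance from $U$ to $\M$. This bound is attained
at the bottom of a non-degenerate well \cite{HeSj2,FLM}, and at higher
energies in dimension one \cite{Se}. Dalla Venezia and Martinez
\cite{DaMa} proved that it is attained at higher energies in any
dimension, provided that the state is not exponentially small where the
minimal geodesics leave the well. The purpose of this paper is to give a
simpler proof of their theorem.

The proof in \cite{DaMa} goes by contradiction and has three steps. A
small width makes the resonant state small in $\M$. This uses the
description of the state in \cite{HeSj2} and a factorization of $P$ in the
analytic calculus of \cite{Sj}. The smallness is then carried across
$\partial\M$ by a Carleman estimate inspired by \cite{DGM}. Finally it is
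carried through the barrier and up to $U$ by the analytic propagation
results of \cite{Ma1}. The same plan is followed for systems in
\cite{MaSo}.

We keep the argument by contradiction, but none of the estimates of
\cite{DaMa,Ma1,Sj} is used, and \cite{HeSj2} serves only to provide the
resonance. Everything rests on one inequality, Lemma \ref{carleman}, which
is applied twice.
\begin{itemize}
\item With a weight that is constant away from the shore $\partial\M$, it
crosses the shore with no exponential loss. In the rest of the sea,
estimates of relative size $o(1)$ are then enough. They come from a virial
identity and the invariance of semiclassical measures.
\item It gives a maximum principle for the exponential decay rate of the
state. Tested against the classical action, with time as an additional
variable, this principle shows that equality in Agmon's estimate
propagates along minimal geodesics. The action is smooth at turning
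points, so $\partial U$ needs no separate treatment.
\end{itemize}

Several ideas are borrowed. The use of a linear weight to beat the
exponent $3/2$ of the Agmon distance at the shore is from \cite{DaMa}.
The positivity condition of Proposition \ref{maxprinc} is a form of
H\"ormander's condition for Carleman weights \cite{Ho}. The decay rate and
its test functions imitate the relaxed limits of viscosity theory
\cite{BaPe}, and the perturbation by an exponential of time is the usual
device in Hopf's lemma and in logarithmic convexity \cite{AgNi}.
Semiclassical measures are used as in \cite{Bu}, and $h$-dependent
distortion angles appear in \cite{Ma2}. For smooth potentials, the closest
result we know in the barrier is that of Toth and Wu \cite{ToWu}. They
obtain a reverse Agmon estimate near $\partial U$ from Carleman estimates,
with the Agmon distance multiplied by a constant $\tau_0\ge1$.

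We assume that $\nabla V\neq0$ where the minimal geodesics leave the well.
This condition is not printed in \cite{DaMa}, although we understand it
to be implicit there. Remark \ref{remNC} says exactly what it excludes.

\section{Notations and assumptions}

Let $P=-h^2\Delta+V$ on $L^2(\R^n)$, $n\ge1$, and let
$p(x,\xi)=\xi^2+V(x)$. We work near the energy $0$.

\medskip
\noindent{\bf Assumption 1.} {\it The potential $V$ is real and smooth,
and tends to $-L<0$ at infinity. The set $\{V\le0\}$ is the disjoint union
of a compact connected set $U$ and a closed set $\M$.}

\medskip
\noindent{\bf Assumption 2.} {\it For some $R_0,\delta_0>0$, $V$ has a
holomorphic extension to
$\{x\in\C^n;\ |\Re x|>R_0,\ |\Im x|<\delta_0|\Re x|\}$, which tends to
$-L$ at infinity.}

\medskip
\noindent{\bf Assumption 3.} {\it If $x\in\M$ and $p(x,\xi)=0$, then
$|\exp tH_p(x,\xi)|\to\infty$ as $t\to\pm\infty$.}

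\medskip
By Cauchy's inequalities, all derivatives of $V$ are bounded on $\R^n$. By
Assumption 3, $\nabla V\ne0$ on the compact set
$\M\cap\{V=0\}=\partial\M$.

We write $\B=\{V>0\}$ for the barrier, $d_V$ for the distance of the
degenerate metric $\max(V,0)\,dx^2$, and $S_0=d_V(U,\M)>0$. Let $G$ be the
set of minimal geodesics from $U$ to $\M$ that lie in $\B$ except for
their end points, and let
\[
\Gamma=\bigcup_{\gamma\in G}(\gamma\cap\partial U).
\]

\noindent{\bf Assumption [NC].} {\it $\nabla V$ does not vanish on
$\overline\Gamma$.}

\medskip
By the Maupertuis principle, the part of $\gamma\in G$ in $\B$ can be
parametrized on an open interval $I$ so that
\be\label{newton}
\ddot\gamma=\tfrac12\nabla V(\gamma),\qquad|\dot\gamma|^2=V(\gamma).
\ee
The Agmon length of a solution of \eqref{newton} between the times $0$ and
$t$ is $\ell(t):=\int_0^tV(\gamma(s))\,ds$.

\begin{lemma}\label{geod}
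The set $\Gamma$ is compact. Each $\gamma\in G$ solves \eqref{newton} on a
compact interval $[0,T]$, with $\gamma(0)\in\Gamma$, $\dot\gamma(0)=0$,
$\gamma(T)\in\partial\M$, and
\be\label{dist}
d_V(U,\gamma(t))=\ell(t),\qquad d_V(\gamma(t),\M)=S_0-\ell(t).
\ee
\end{lemma}

\begin{proof}
Along $\gamma$, the derivative $\frac d{dt}V(\gamma)$ is bounded and
$\frac{d^2}{dt^2}V(\gamma)\ge\frac12|\nabla V(\gamma)|^2-CV(\gamma)$.
Since $\int_IV(\gamma)\,dt=S_0$, we get
\be\label{time}
\int_I\big(V+|\nabla V|^2\big)(\gamma)\,dt\le C',
\ee
uniformly in $\gamma\in G$. The integrand is positive on the compact curve
$\gamma$, so $I$ is bounded. Minimality gives \eqref{dist}.

Now let $\gamma_j\in G$ and $\gamma_j(0)\to x_0$. The $\gamma_j$ converge
locally in $C^1$ to the solution $\gamma$ with data $(x_0,0)$, which is
not constant by [NC]. By \eqref{dist}, the points $\gamma_j(t)$,
$1\le t\le T_j$, thus lie in a fixed compact subset of
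$\overline\B\setminus U$. There $V+|\nabla V|^2>0$, so the $T_j$ are
bounded by \eqref{time}. In the limit, $\gamma$ joins $x_0$ to $\M$ with
length $S_0$. It satisfies \eqref{dist} with $\ell$ strictly increasing,
so it belongs to $G$.
\end{proof}

\section{Resonances}

Using Assumption 2 and Cauchy's inequalities, fix $R>R_0+1$ such that $\M$
contains $\{|x|\ge R-1\}$ and, for $|x|\ge R$ and small $s\ge0$,
\be\label{far}
\Re V((1+is)x)\le-L/2,\qquad|\Im V((1+is)x)|\le sL/8.
\ee
Let $\kappa$ be the square of a smooth radial function that is
non-decreasing in $|x|$, vanishes for $|x|\le R$, and equals $1$ for
$|x|\ge R+1$. Then $|\nabla\kappa|^2\le C\kappa$. For $f(x)=\kappa(x)x$,
the matrix $df$ is symmetric and $df\ge\kappa$.

The distortion $x\mapsto x+i\theta f(x)$, with $\theta>0$ small, turns $P$
into
\be\label{Ptheta}
P_\theta=-h^2\operatorname{div}(A_\theta\nabla)+V(x+i\theta f(x))
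+h^2r_\theta,\qquad A_\theta=(1+i\theta\,df)^{-2},
\ee
with domain $H^2(\R^n)$. Here
$r_\theta=J^{-1/2}\operatorname{div}(A_\theta\nabla J^{1/2})$, where
$J=\det(1+i\theta\,df)$. So $r_\theta$ is $\Oo(\theta)$ and is supported in
$\{R\le|x|\le R+1\}$. The resonances of $P$ in the sector
$-2\arctan\theta<\arg(z+L)\le0$ are the eigenvalues of $P_\theta$ in that
sector, whatever the choice of $f$ and $\theta$ \cite{Hu,HeMa}.

Let $\widetilde P=-h^2\Delta+\widetilde V$, where the smooth real function
$\widetilde V$ equals $V$ outside a small neighborhood of $\M$ and is
bounded below by a positive constant in that neighborhood. As in
\cite{DaMa}, we consider a simple eigenvalue $E(h)$ of $\widetilde P$,
with normalized eigenfunction $u_0$, such that, for every $\eps>0$,
\be\label{gap}
E(h)\to0,\qquad
\operatorname{dist}\big(E(h),\sigma(\widetilde P)\setminus\{E(h)\}\big)
\ge C_\eps^{-1}e^{-\eps/h}.
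\ee
We denote by $\rho=\rho(h)$ a resonance of $P$ such that
\be\label{close}
\rho-E(h)=\Oo(e^{-c/h})\quad\text{for some }c>0.
\ee
In the analytic setting of \cite{DaMa}, such a resonance exists and is
unique, and \eqref{close} holds for every $c<2S_0$ \cite{HeSj2}. We shall
use only \eqref{close}.

\section{Main result}

The condition on the state is that of \cite{Ma1,DaMa}.

\medskip
\noindent{\bf Assumption [ND].} {\it For each neighborhood $W$ of $\Gamma$
and each $\eps>0$, there is $C>0$ such that
$\|u_0\|_{L^2(W)}\ge C^{-1}e^{-\eps/h}$ for small $h$.}

\begin{theorem}\label{main}
Under Assumptions 1--3, {\rm[NC]}, {\rm[ND]} and
\eqref{gap}--\eqref{close}, for every $\eps>0$ there is $C(\eps)>0$ such
that
\[
|\Im\rho(h)|\ge\frac1{C(\eps)}\,e^{-(2S_0+\eps)/h}
\]
for all sufficiently small $h>0$.
\end{theorem}

\begin{remark}
With \eqref{upper}, this gives $h\ln|\Im\rho|\to-2S_0$. In \cite{DaMa},
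$V$ is analytic on all of $\R^n$, and the proof uses the further
assumption that $G$ is finite. Neither is needed here.
\end{remark}

\begin{remark}\label{remNC}
Assumption [NC] does not appear in the statement of
\cite[Theorem 4.1]{DaMa}. That paper takes its step at $\partial U$ from
\cite{Ma1}, which to our knowledge deals with a non-critical boundary. The
sequel \cite{MaSo}, which follows both papers at this step, assumes
explicitly that the gradient does not vanish anywhere on $\partial U$.

Assumption [NC] is weaker than this. Unless $U$ is a single point (a well
at its bottom energy, which is not the highly excited case), it can fail
only at a degenerate critical point with $V''\ge0$. Indeed, suppose that
$x_*\in\overline\Gamma$ is critical. By \eqref{newton}, elements of $G$
stay arbitrarily close to $x_*$ for arbitrarily long times. Their arcs in
$\B$ locally minimize $\int(|\dot\gamma|^2+V(\gamma))\,dt$, so
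$\int(|\dot y|^2+\frac12V''(\gamma)(y,y))\,dt\ge0$ for compactly supported
variations $y$. Slowly varying $y$ give $V''(x_*)\ge0$, and
$V''(x_*)>0$ would force $U=\{x_*\}$.

If the statement in \cite{DaMa} is read as allowing these critical
starting points, then that case is not proved here.
\end{remark}

\section{The decay rate of the resonant state}

Suppose that Theorem \ref{main} fails. Then there are $S_1>S_0$ and a
sequence $h\to0$ along which
\be\label{absurd}
|\Im\rho|\le h^3e^{-2S_1/h}.
\ee
From now on $h$ belongs to this sequence, and $c,C$ denote positive
constants independent of $h$. We choose the angle
\[
\theta=h^2 .
\]
By \eqref{absurd}, $\rho$ is an eigenvalue of $P_\theta$. Let $u$ be an
eigenfunction with $\|u\|_{L^2(\R^n)}=1$. In the ball $D=\{|x|<R\}$, it is
smooth and solves $Pu=\rho u$. We write $\|\cdot\|_K$ for the norm of
$L^2(K)$, and
\[
\|u\|_{\phi,K}=\|e^{\phi/h}u\|_K+\|e^{\phi/h}h\nabla u\|_K .
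\]
The decay rate of $u$ is the function
\[
w(x)=\inf_{r>0}\,\limsup_{h\to0}\,h\ln\|u\|_{B(x,r)}\in[-\infty,0],
\qquad x\in D.
\]
It is upper semicontinuous. Let $\phi$ be continuous and $K\subset D$
compact. A finite covering and interior elliptic estimates give
\be\label{rate}
\sup_{\operatorname{int}K}(w+\phi)
\le\limsup_{h\to0}h\ln\|e^{\phi/h}u\|_K
\le\limsup_{h\to0}h\ln\|u\|_{\phi,K}
\le\max_K(w+\phi).
\ee
We set
\[
m=\max\big(-S_0,\ \max_{\partial\M}w\big)\in[-S_0,0],
\]
and begin with the usual Agmon estimate (see \cite{HeSj1}).

\begin{lemma}\label{agmon}
For $x\in\overline\B$, one has
$w(x)\le\max(-d_V(U,x),m)\le m+d_V(x,\M)$.
\end{lemma}

\begin{proof}
Let $\phi=(1-\eps)\min(d_V(U,\cdot),-m)$. Then
$|\nabla\phi|^2\le(1-\eps)^2V$ almost everywhere in $\B$. Also
$w+\phi\le0$ on $U\cup\partial\M$, so $w+\phi<\eps$ in a neighborhood of
$\partial\B$. Take a real $\chi\in C_0^\infty(\B)$ that equals $1$ on $\B$
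outside a smaller neighborhood of $\partial\B$, and put
$g=\chi e^{\phi/h}$. The identity $\Re\langle(P-\rho)u,g^2u\rangle=0$
reads
\[
\|h\nabla(gu)\|^2+\int\big((V-\Re\rho)g^2-h^2|\nabla g|^2\big)|u|^2=0.
\]
Hence $\|gu\|\le C\|e^{\phi/h}u\|_{\supp\nabla\chi}$, and $w+\phi\le\eps$
on $\overline\B$ by \eqref{rate}. Letting $\eps\to0$ gives the first
inequality. The second follows from $S_0\le d_V(U,x)+d_V(x,\M)$.
\end{proof}

In the next estimate the multiplier is built from a function $\psi$ that
may differ from the weight $\phi$. This allows $\phi$ to be constant on an
open set.

\begin{lemma}\label{carleman}
Let $\phi,\psi,b$ be smooth real functions near a compact set
$K\subset D$, with $\nabla\phi=b\nabla\psi$ and $b\ge0$. Set
$q=|\nabla\phi|^2-V$, and suppose that, for some constant $k$,
\be\label{posit}
\psi''+k\,\mathrm{Id}>0\quad\text{and}\quad\nabla\psi\cdot\nabla q>2kq
\quad\text{on }K.
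\ee
Then, for every smooth $\chi$ supported in $K$ and for small $h$,
\[
\|\chi e^{\phi/h}u\|\le C\|u\|_{\phi,\supp\nabla\chi}.
\]
\end{lemma}

\begin{proof}
Put $v=\chi e^{\phi/h}u$ and $X=2\nabla\psi\cdot\nabla+\Delta\psi$. We
have
\[
Q:=e^{\phi/h}(P-\rho)e^{-\phi/h}
=-h^2\Delta-q-\rho+hbX+h\nabla b\cdot\nabla\psi .
\]
Integration by parts gives, for any smooth real function $a$,
\begin{align*}
\Re\langle-\Delta v,Xv\rangle
&=2\int\psi''(\nabla v,\nabla\bar v)-\frac12\int(\Delta^2\psi)|v|^2,\\
\Re\langle av,Xv\rangle&=-\int(\nabla\psi\cdot\nabla a)|v|^2,\\
\Re\langle Qv,v\rangle&=\|h\nabla v\|^2-\int(q+\Re\rho)|v|^2 .
\end{align*}
Moreover $\langle bXv,Xv\rangle\ge0$, $\Re\rho=o(1)$ and $\Im\rho=o(h)$.
Therefore
\begin{align*}
\Re\langle Qv,(X+2k)v\rangle\ge{}&
2\int(\psi''+k\,\mathrm{Id})(h\nabla v,h\nabla\bar v)
+\int(\nabla\psi\cdot\nabla q-2kq)|v|^2\\
&-o(1)\big(\|v\|^2+\|h\nabla v\|^2\big),
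\end{align*}
which is at least $c\|v\|^2$ by \eqref{posit}. On the other hand,
$Qv=e^{\phi/h}[P,\chi]u$ is supported in $\supp\nabla\chi$. On that set,
$h^{-1}|Qv|$ and $h|(X+2k)v|$ are both bounded by
$Ce^{\phi/h}(|u|+|h\nabla u|)$. So the left-hand side is at most
$C\|u\|_{\phi,\supp\nabla\chi}^2$.
\end{proof}

\begin{proposition}[Maximum principle]\label{maxprinc}
Let $x_0\in D$ with $w(x_0)>-\infty$, let $\phi$ be smooth and real near
$x_0$, and set $q=|\nabla\phi|^2-V$. Suppose that at $x_0$, for some $k$,
\[
\phi''+k\,\mathrm{Id}\ \text{ is positive definite on }(\nabla\phi)^\perp,
\qquad\nabla\phi\cdot\nabla q>2kq .
\]
Then $w+\phi$ does not have a local maximum at $x_0$.
\end{proposition}

\begin{proof}
Suppose that it does. After replacing $\phi$ by
$\phi-\phi(x_0)-|x-x_0|^4$, the maximum is strict and $\phi(x_0)=0$. Let
$\psi=\phi+\lambda\phi^2$ and $b=(1+2\lambda\phi)^{-1}$. At $x_0$ we have
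$\nabla\psi=\nabla\phi$ and
$\psi''=\phi''+2\lambda\nabla\phi\otimes\nabla\phi$. For large $\lambda$,
\eqref{posit} thus holds on a small ball $K$ centered at $x_0$. With
$\chi=1$ near $x_0$, Lemma \ref{carleman} and \eqref{rate} give
$w(x_0)\le\max_{\supp\nabla\chi}(w+\phi)<w(x_0)$, which is absurd.
\end{proof}

\section{Estimates in $\M$ and across $\partial\M$}

Fix $k>\sup\|V''\|$. For small $\delta>0$, let $\Cc\subset D$ be the
compact tubular neighborhood of $\partial\M$ formed by the gradient lines
of $V$, with $V$ running over $[-3\delta,3\delta]$. Let
\[
\Omega=\{x\in\M;\ V(x)<-\delta\}.
\]
If $\delta$ is small enough, then $\Cc$ contains
$\M\cap\{V\ge-3\delta\}$, $\Omega$ contains $\{|x|\ge R\}$, and
\be\label{collar}
|\nabla V|^2+2kV>0\quad\text{on }\Cc.
\ee

\begin{lemma}\label{escape}
For small $\delta$, every trajectory of $H_p$ in $p^{-1}(0)$ that starts
above $\Omega$ reaches $\{|x|>R+1\}$, forwards or backwards in time,
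without leaving $\Omega$.
\end{lemma}

\begin{proof}
Otherwise, by Assumption 3, there are $\delta_j\to0$ and trajectories
$(x_j,\xi_j):[0,T_j]\to p^{-1}(0)$, $T_j>0$, lying above
$\M\cap\{|x|\le R+1\}$, with $V(x_j)=-\delta_j$ at both ends and
$V(x_j)<-\delta_j$ in between. Along a subsequence, the initial points
tend to some $(z,0)$ with $z\in\partial\M$. The trajectory of $(z,0)$
leaves the ball $\{|x|\le R+1\}$, so we may assume that
$T_j\to T<\infty$.

If $T>0$, this trajectory has zero momentum at the times $0$ and $T$. By
time reversal it is periodic, contrary to Assumption 3. If $T=0$, the
second derivative of $V(x_j(t))$, namely
$4V''(\xi_j,\xi_j)-2|\nabla V(x_j)|^2$, tends uniformly to
$-2|\nabla V(z)|^2<0$. This is impossible, since $V(x_j(t))$ has an
interior minimum.
\end{proof}

We fix such a $\delta$, and set $N=\|u\|_\Omega+e^{-S_1/h}$.

\begin{lemma}\label{sea}
For every compact $K\subset\Omega$,
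\[
\|u\|_{\{|x|\ge R+1\}}+\|u\|_K+\|h\nabla u\|_K=o(N).
\]
\end{lemma}

\begin{proof}
Diagonalizing $df$, we see that $\Im A_\theta\le-\theta\kappa$ and
$\Re A_\theta\le1$. Take the imaginary part of
$\langle P_\theta u,u\rangle=\rho$ and divide by $\theta$. By \eqref{far},
\eqref{Ptheta} and the bound $|\Im\rho|/\theta\le hN^2$, we obtain
\[
\int\kappa|h\nabla u|^2\le\frac L8\int\kappa|u|^2+ChN^2 .
\]
Next take the real part of $\langle(P_\theta-\rho)u,\kappa u\rangle=0$.
Since $|\nabla\kappa|^2\le C\kappa$, we obtain
\[
\Big(\frac L2-o(1)\Big)\int\kappa|u|^2
\le2\int\kappa|h\nabla u|^2+Ch^2N^2 .
\]
Together these give $\int\kappa|u|^2\le ChN^2$, which settles the first
term.

The function $v=u/N$ is bounded in $L^2(\Omega)$. By elliptic regularity,
$(h\partial)^\beta v$ is bounded in $L^2_{\rm loc}(\Omega)$ for
$|\beta|\le2$. As $\theta=h^2$, it follows that
\[
(P-\Re\rho)v=(P-P_\theta+i\Im\rho)v=\Oo(h^2)
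\quad\text{in }L^2_{\rm loc}(\Omega).
\]
We use the basic facts on semiclassical measures \cite[Chapter 5]{Zw}. If
$v$ is bounded in $L^2(\Omega)$ and $(P-\lambda_h)v=o(h)$ in
$L^2_{\rm loc}(\Omega)$, with real $\lambda_h\to0$, then every subsequence
has a further subsequence with a semiclassical measure $\mu$ on
$\Omega\times\R^n$. This measure is supported in $p^{-1}(0)$ and satisfies
$H_p\mu=0$.

Here $\mu$ vanishes above $\{|x|>R+1\}$, so $\mu=0$ by Lemma \ref{escape}.
The bound on the second derivatives prevents mass from escaping to
$|\xi|=\infty$. Hence $v\to0$ in $L^2_{\rm loc}(\Omega)$, and
$h\nabla v\to0$ there by interpolation.
\end{proof}

\begin{proposition}\label{shore}
One has $w<-S_0$ on $\partial\M$. In particular $m=-S_0$. Moreover
$\|u\|_\M=\Oo(e^{-S_0/h})$.
\end{proposition}

\begin{proof}
Let $g$ be smooth and non-decreasing on $\R$, with $g(s)=s$ for
$s\le\delta/2$ and $g$ constant for $s\ge\delta$. Put
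\[
\psi=-V,\qquad\phi=\alpha g(-V),\qquad\phi_\infty=\alpha g(\delta).
\]
Then $\phi=0$ on $\partial\M$, $\phi\ge0$ on $\M$, and $\phi=\phi_\infty$
on $\Omega$. On $\Cc$ we have $\psi''+k\,\mathrm{Id}>0$ and
\[
\nabla\psi\cdot\nabla q-2kq=|\nabla V|^2+2kV+\Oo(\alpha^2).
\]
By \eqref{collar}, we can fix $\alpha>0$ so small that Lemma
\ref{carleman} applies on $\Cc$, with $b=\alpha g'(-V)$, and that
$\phi_\infty<S_1-S_0$.

Following a gradient line shows that $d_V(x,\M)\le CV(x)^{3/2}$ on
$\Cc\cap\B$. By Lemma \ref{agmon}, on this set
$w+\phi\le m+CV^{3/2}-\alpha V$. We can therefore fix
$\eta\in(0,\delta)$ such that $w+\phi<m$ on
$K_1=\Cc\cap\{\eta\le V\le2\eta\}$. By \eqref{rate},
\be\label{K1}
\|u\|_{\phi,K_1}=\Oo(e^{(m-c)/h}).
\ee

Let $K_2=\M\cap\{V\le-2\delta,\ |x|\le R+1\}$, a compact subset of
$\Omega$. Choose $\chi$ supported in $\Cc$, equal to $1$ on
$\Cc\cap\{-2\delta\le V\le\eta\}$, and such that
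$\supp\nabla\chi\subset K_1\cup K_2$. The set
$\M'=\M\cup(\Cc\cap\{V\le\eta\})$ is a neighborhood of $\M$, and it is
covered by $\{\chi=1\}$, $K_2$ and $\{|x|\ge R+1\}$. Lemma \ref{carleman},
\eqref{K1} and Lemma \ref{sea} then give
\[
Y:=\|e^{\phi/h}u\|_{\M'}\le Ce^{(m-c)/h}+o(1)\,e^{\phi_\infty/h}N .
\]
But $e^{\phi_\infty/h}N\le Y+e^{(\phi_\infty-S_1)/h}$, and
$\phi_\infty-S_1<-S_0\le m$. Absorbing the term $o(1)Y$, we get
$Y=\Oo(e^{(m-c')/h})$ for some $c'>0$.

Thus $w\le m-c'$ on $\partial\M$. By the definition of $m$, this forces
$m=-S_0$. Finally, $\|u\|_\M\le Y$.
\end{proof}

\section{Propagation along the minimal geodesics}

We first recall the classical action for short times. For small $s>0$ and
all $x,z\in\R^n$, there is a unique solution $\sigma$ of
$\ddot\sigma=\frac12\nabla V(\sigma)$ with $\sigma(0)=x$ and
$\sigma(s)=z$. Indeed, writing $\sigma(sr)=x+r(z-x)+s^2y(r)$, the problem
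becomes
\[
y''(r)=\tfrac12\nabla V\big(x+r(z-x)+s^2y(r)\big),\qquad y(0)=y(1)=0 .
\]
The contraction principle gives a unique $y$, which depends smoothly on
$(s,x,z)$, with bounded derivatives. The action
\[
\A(s,x,z)=\frac12\int_0^s\big(|\dot\sigma|^2+V(\sigma)\big)\,dt
\]
is therefore smooth and, uniformly in $x$ and $z$,
\be\label{action}
\A=\frac{|x-z|^2}{2s}+\Oo(s),\qquad
\nabla_x^2\A=\frac1s\,\mathrm{Id}+\Oo(s).
\ee
The first variation formula gives
\be\label{HJ0}
\nabla_x\A=-\dot\sigma(0),\qquad2\partial_s\A+|\nabla_x\A|^2=V(x).
\ee

The next statement applies equally in the barrier and at a turning point.

\begin{proposition}\label{local}
Let $\gamma$ solve \eqref{newton}, with $x_0=\gamma(0)\in D$ and
$w(x_0)>-\infty$. Suppose that, on a closed ball $B\subset D$ centered at
$x_0$,
\be\label{touch}
w(x)\le w(x_0)-\dot\gamma(0)\cdot(x-x_0)+C|x-x_0|^2 .
\ee
Then $w(\gamma(\tau))\ge w(x_0)-\ell(\tau)$ for all small $\tau>0$.
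\end{proposition}

\begin{proof}
Set $z=\gamma(\tau)$, $\nu=w(x_0)-\ell(\tau)$, and
$\Phi(t,x)=-\A(\tau-t,x,z)$ for $0\le t<\tau$. Primes and $\nabla$ will
refer to the variable $x$. By \eqref{HJ0},
\be\label{HJ}
2\Phi_t+|\nabla\Phi|^2=V .
\ee
Since $\gamma$ is the trajectory from $x_0$ to $z$ in time $\tau$, we have
\[
\Phi(0,x_0)=-\ell(\tau),\qquad\nabla\Phi(0,x_0)=\dot\gamma(0),\qquad
\Phi_t(0,x_0)=0 .
\]
For small $\tau$, it follows from \eqref{action}, \eqref{touch} and
$w\le0$ that
\[
w+\Phi\le\nu\ \text{ on }\{0\}\times B,\qquad
w+\Phi\le\nu-1\ \text{ on }[0,\tau)\times\partial B .
\]

Suppose that $w(z)<\nu$. By \eqref{action} and the semicontinuity of $w$,
there is $t_1\in(0,\tau)$, close to $\tau$, such that
$\max_B(w+\Phi(t_1,\cdot))<\nu$. On the cylinder $Z=[0,t_1]\times B$,
choose $k>\max_Z\|\Phi''\|$ and set
\[
\Psi=\Phi+\eps(e^{3kt}-1).
\]
For small $\eps>0$, we still have $w+\Psi\le\nu$ on the whole boundary of
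$Z$. At $(0,x_0)$, however, $w+\Psi=\nu$ and $\Psi_t=3k\eps>0$. So
$w+\Psi$ attains its maximum over $Z$, which exceeds $\nu$, at an interior
point $(t_*,x_*)$.

All derivatives below are taken at this point. Put $\zeta=\nabla\Phi$ and
$\beta=3k\eps e^{3kt_*}>0$. The condition $\Psi_t=0$, together with
\eqref{HJ} and its derivatives, gives
\be\label{derHJ}
|\zeta|^2-V=2\beta,\qquad
\Psi_{tt}+\zeta\cdot\nabla\Phi_t=3k\beta,\qquad
\nabla\Phi_t+\Phi''\zeta=\tfrac12\nabla V .
\ee
Since $\Psi_{tt}\le0$, the second relation shows that $\zeta\ne0$. Define
\[
\phi(x)=\Psi\Big(t_*+\frac{\zeta\cdot(x-x_*)}{|\zeta|^2},\,x\Big).
\]
Then $w+\phi$ has a local maximum at $x_*$, where $\nabla\phi=\zeta$ and
$q=2\beta$. On $\zeta^\perp$, the form $\phi''$ coincides with $\Phi''$,
so $\phi''+k\,\mathrm{Id}$ is positive definite there. From
$\phi(x_*+s\zeta)=\Psi(t_*+s,x_*+s\zeta)$ and \eqref{derHJ}, we get
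\[
\phi''(\zeta,\zeta)
=\Psi_{tt}+2\zeta\cdot\nabla\Phi_t+\Phi''(\zeta,\zeta)
=3k\beta+\tfrac12\zeta\cdot\nabla V .
\]
Therefore
\[
\nabla\phi\cdot\nabla q=2\phi''(\zeta,\zeta)-\zeta\cdot\nabla V
=6k\beta=3kq>2kq .
\]
This contradicts Proposition \ref{maxprinc}.
\end{proof}

\begin{proposition}\label{well}
One has $w<0$ on $\Gamma$.
\end{proposition}

\begin{proof}
Let $\gamma\in G$ be parametrized as in Lemma \ref{geod}, and suppose that
$w(\gamma(0))=0$. The set
$\{t\in[0,T];\ w(\gamma(t))\ge-\ell(t)\}$ contains $0$ and is closed, by
semicontinuity. Let $t_0$ be its largest element. Since $\ell(T)=S_0$,
Proposition \ref{shore} shows that $t_0<T$. It is enough to check
\eqref{touch} for the curve $\gamma(t_0+\cdot)$, because Proposition
\ref{local} then contradicts the maximality of $t_0$.

If $t_0=0$, then $\dot\gamma(0)=0$ and \eqref{touch} follows from $w\le0$.

If $t_0>0$, fix a small $s\in(0,T-t_0)$ and put $z=\gamma(t_0+s)$. For $x$
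near $\gamma(t_0)$, the trajectory $\sigma$ from $x$ to $z$ in time $s$
stays in $\B$. Hence
$d_V(x,z)\le\int_0^s\sqrt{V(\sigma)}\,|\dot\sigma|\,dt\le\A(s,x,z)$. By
Lemma \ref{agmon} with $m=-S_0$, and by \eqref{dist},
\[
w(x)\le-S_0+d_V(x,z)+d_V(z,\M)\le\A(s,x,z)-\ell(t_0+s).
\]
The right-hand side is smooth in $x$. At $\gamma(t_0)$ its value is
$-\ell(t_0)\le w(\gamma(t_0))$, and its gradient is $-\dot\gamma(t_0)$.
Taylor's formula gives \eqref{touch}.
\end{proof}

\section{Completion of the proof}

Let $\chi\in C_0^\infty(\R^n\setminus\M)$ be equal to $1$ near $U$ and
supported in $\{\widetilde V=V\}$. By Lemma \ref{agmon} and Proposition
\ref{shore}, $w<0$ on $\overline\B\setminus U$ and $\|u\|_\M\to0$. Using
\eqref{rate} and \eqref{close}, we deduce that $\|\chi u\|\to1$ and
\[
(\widetilde P-E(h))\chi u=(\rho-E(h))\chi u+[P,\chi]u=\Oo(e^{-c/h})
\quad\text{in }L^2(\R^n).
\]
The spectral theorem and \eqref{gap} then give
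\[
\chi u=a_hu_0+\Oo(e^{-c/2h})\quad\text{in }L^2(\R^n),\qquad|a_h|\to1 .
\]
On the other hand, $\Gamma$ is compact and $w<0$ on $\Gamma$, by
Proposition \ref{well}. So $\Gamma$ has a compact neighborhood
$W\subset\{\chi=1\}$ on which $w<0$. By \eqref{rate}, $\|u\|_W$ is
exponentially small along our sequence, and hence so is $\|u_0\|_W$. This
contradicts Assumption [ND] and proves Theorem \ref{main}.\qed

\end{document}
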